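\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Permanent freezing of quantum fluctuations in an expanding sine-Gordon universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two tunnel-coupled 1D condensates can simulate a sine-Gordon field in an
exponentially expanding universe. In the harmonic approximation, every Fourier
mode of their relative phase eventually decays. We show that the full quantum
theory behaves differently. For every coupling $0<\beta^2<4\pi$, every mass and
every expansion rate $H$, the spectrum in the de Sitter vacuum converges to the
scale-invariant form $Z/(2|k|)$ with $0<Z<1$. We derive an explicit lower bound
on $Z$ in terms of the measurable phase coherence, without expanding in any
parameter. For a slow expansion in the semiclassical limit, a matching upper
bound gives $\ln Z\simeq-2\pi M/H$, where $M$ is the kink mass.
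\end{abstract}
\maketitle

Cold atoms now give experimental access both to quantum fields in expanding
space-times \cite{Viermann} and to the sine-Gordon model
\cite{Gritsev,Schweigler,Zhang}. Neuenhahn and Marquardt \cite{NM} proposed to
combine the two by ramping up the tunnel coupling between a pair of 1D
condensates. They treated the freezing of fluctuations in the harmonic
approximation. For a field of mass $m_0<H/2$ they found a spectrum
$\propto a^{2\nu-1}|k|^{-2\nu}$, where $a$ is the scale factor and
$\nu=(1/4-m_0^2/H^2)^{1/2}$. This spectrum is tilted, and it vanishes as
$a\to\infty$. The deep quantum regime, for which the simulator was intended, was
left open.

Here we determine the form of the late-time spectrum throughout that regime. A
strictly positive fraction $Z$ of the massless vacuum spectrum survives forever,
however heavy the field is. The reason is that a winding of the phase cannot be
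undone once it has been stretched beyond the horizon.

Several earlier results bear on this question. Defects are known to form during
inflation \cite{LindeLyth,BGV}. Instanton calculations give a nucleation rate
$\propto e^{-2\pi M/H}$ for pairs of mass $M$, with a scale-invariant size
distribution \cite{BGV,Garriga}. Charge fluctuations and currents have been
computed for free fields \cite{Sorbo,Stahl}. More recent work treats the Ising,
Schwinger and 't~Hooft models in de Sitter space \cite{Galati,pUniverses,Betzios},
and particle production with matrix product states \cite{Budd}. Compact scalars in
de Sitter space have been studied perturbatively \cite{Stout}, and the local
algebras of the sine-Gordon model have been constructed \cite{CFM}. Closest to our
approach is the K\"all\'en-Lehmann representation \cite{LPSS}, which has also been
used to define $c$-functions \cite{Loparco}. It allows a massless term, but
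requires only that its weight be non-negative. To our knowledge, the strict
positivity of this weight in the interacting sine-Gordon model is new, as are our
bounds on it.

We first adapt the simulator to finite coupling and identify $Z$. We then derive
an uncertainty relation for the winding number and turn it into our main result,
Eq.~(\ref{main}). Finally, we show that its exponent is sharp in the semiclassical
limit of a slow expansion.

\emph{The simulator at finite coupling.} -- At low energies, the relative phase
$\beta\hat\phi$ of two condensates of density $\rho_0$ is governed by
\cite{Gritsev,NM} ($\hbar=v_s=1$)
\begin{equation}
\hat H=\int\!dx\Big[\frac{\hat\Pi^2+(\partial_x\hat\phi)^2}{2}
-2\rho_0t_\perp(\eta)\cos\beta\hat\phi\Big].\label{H}
\end{equation}
Laboratory time is the conformal time $\eta$ of the metric
$ds^2=a^2(\eta)(d\eta^2-dx^2)$, and $\beta^2=2\pi/K$ in terms of the Luttinger
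parameter. We assume $0<\Delta\equiv\beta^2/4\pi<1$. This covers the whole range
$K\ge1$ of bosons with contact repulsion.

The cutoff of Eq.~(\ref{H}) is the healing length $\xi_h$, which corresponds to a
proper length $a\xi_h$. By Coleman's normal-ordering formula \cite{Coleman},
$\cos\beta\hat\phi\propto(m_0a\xi_h)^\Delta[\cos\beta\hat\phi]$, where the brackets
denote normal ordering at the proper mass $m_0$. The covariant potential
$-a^2m_0^2\beta^{-2}[\cos\beta\hat\phi]$ is therefore produced by the ramp
\begin{equation}
t_\perp(\eta)\propto a(\eta)^{2-\Delta}.
\end{equation}
For $\beta\to0$ this is the rule $t_\perp\propto a^2$ of Ref.~\cite{NM}. We work
in the continuum theory, which applies while $m_0a\xi_h$ and $Ha\xi_h$ are small.

\emph{Expansion and quantum state.} -- We take $a=(1-H\eta)^{-1}$, so that the
comoving horizon $r=1/H-\eta$ shrinks to zero. The state $|\Omega\rangle$ is the
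interacting de Sitter (Bunch-Davies) vacuum. It is defined by the functional
integral on a sphere of radius $1/H$, with $\phi$ identified with
$\phi+2\pi/\beta$. Besides the field equation and the canonical commutators, we
use three standard properties.

(A) The de Sitter group acts unitarily and leaves $|\Omega\rangle$ invariant.
Correlators are continuations of those on the sphere.

(B) Signals do not leave the light cone, which in the laboratory is the sound
cone.

(C) The state is thermal in a static patch. Precisely, let $\hat L$ generate static
time translations, with $\hat L|\Omega\rangle=0$. If $\hat O$ is localized in the
patch and $\hat O'$ is its mirror image in the opposite patch, then
\begin{equation}
\hat O'^\dagger|\Omega\rangle=e^{-\pi\hat L/H}\hat O|\Omega\rangle.\label{KMS}
\end{equation}

Equation~(\ref{KMS}) expresses a rotation of the sphere by $\pi$
\cite{FHN,GH,BEM}. It applies to any local insertion, including the vortex
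insertions that create kinks. Constructive treatments are available for polynomial
interactions \cite{FHN,BJM} and, as regards (B), for the sine-Gordon model
\cite{CFM}. We take (A)--(C) as the framework of the theory and do not rederive
them.

Our lower bound involves a single expectation value,
\begin{equation}
m_*^2\equiv m_0^2\langle[\cos\beta\hat\phi]\rangle
=2\beta^2\rho_0t_\perp\langle\cos\beta\hat\phi\rangle/a^2 .
\end{equation}
It is constant by (A) and can be read off from the interference contrast. The
Supplement shows that $0<m_*<\infty$, and that $m_*\to m_0$ as $\beta\to0$.

\emph{The frozen spectrum.} -- Let
$S(k,\eta)=\langle\hat\phi_k\hat\phi_{-k}\rangle$, $k\ne0$, be the spectrum of the
unwrapped phase. Thus $k^2S$ is the spectrum of $\partial_x\hat\phi$.

By Sec.~3.2 of Ref.~\cite{LPSS}, the two-point function of a vector operator in
two-dimensional de Sitter space is a positive superposition of three kinds of
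terms: gradients of massive scalar propagators, Proca propagators, and a
discrete-series term. In a parity-invariant theory, the last is the gradient
correlator of a massless scalar. Since $\partial_\mu\hat\phi$ has no curl, the
Proca terms are absent, and
\begin{equation}
S(k,\eta)=\int_{[0,\infty)}d\mu(s)\,|v_s(k,\eta)|^2 .\label{KL}
\end{equation}
Here $v_s$ is the free mode of squared mass $sH^2$. It solves
$v_s''+\omega_s^2v_s=0$ with $\omega_s^2=k^2+s/r^2$, and approaches
$e^{-i|k|\eta}/\sqrt{2|k|}$ at early times. The equal-time commutators of
$\hat\Pi$ with $\hat\phi$ and with the field equation give
\begin{equation}
\int d\mu=1,\qquad\int s\,d\mu=m_*^2/H^2 .
\end{equation}
We define $Z=\mu(\{0\})$. The second sum rule implies $Z<1$.

For $y={\rm Re}(e^{i\alpha}v_s)$, the quantity $y^2+y'^2/\omega_s^2$ starts at
$1/(2|k|)$ and has derivative $-2\omega_s'y'^2/\omega_s^3\le0$. As $\alpha$ is
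arbitrary, $|v_s|^2\le1/(2|k|)$, with equality for $s=0$. For $s>0$, both exponents
$\frac12\pm(\frac14-s)^{1/2}$ of the mode equation at $r=0$ have positive real
part, so $v_s\to0$. Dominated convergence in Eq.~(\ref{KL}) now gives
\begin{equation}
S(k,\eta)\ge\frac{Z}{2|k|},\qquad
\lim_{a\to\infty}S(k,\eta)=\frac{Z}{2|k|}.\label{frozen}
\end{equation}
The harmonic approximation puts all of $\mu$ at $s=m_0^2/H^2$, and so has $Z=0$.
We now show that the periodicity of the potential forbids this.

\emph{Windings behind the horizon.} -- Let $h$ rise from $0$ to $2\pi/\beta$
across a finite interval of a time slice, which we call the wall. The unitary
$\hat U=\exp(-i\int h\hat\Pi)$ shifts $\hat\phi$ by $h$ and creates a kink
\cite{Mandelstam,Froehlich}. Outside the wall the shift acts trivially, so $\hat U$
is a local operator.

Consider the smeared winding number at a later time,
\begin{equation}
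\hat Q_f(\eta)=\frac{\beta}{2\pi}\int dx\,f(x)\,\partial_x\hat\phi(x,\eta).
\end{equation}
The total winding is conserved, and $\hat U$ raises it by one. By (B), the winding
outside the light cone of the wall commutes with $\hat U$. Hence
$[\hat Q_f,\hat U]=\hat U$ if $f=1$ on the future of the wall.

Now let $\hat B$ be the product of $\hat U$ and an antikink operator whose wall is
spacelike to the support of $f$. Then $\hat B$ is unitary and
$[\hat Q_f,\hat B]=\hat B$. We subtract the mean values inside the commutator and
apply the Cauchy-Schwarz inequality. This gives
$|\langle\hat B\rangle|^2\le4\,{\rm Var}\,\hat Q_f\,(1-|\langle\hat B\rangle|^2)$,
or
\begin{equation}
{\rm Var}\,\hat Q_f(\eta)\ge\frac{1}{4\,(|\langle\hat B\rangle|^{-2}-1)}.
\label{unc}
\end{equation}
This has the form of the number-phase uncertainty relation \cite{Holevo}. Its
right-hand side does not depend on $\eta$. Because of the horizon, the futures of
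the two walls can stay disjoint forever, and the bound then holds up to
$a=\infty$.

Equation~(\ref{unc}) is valid in any state and does not use (A) or (C). In
particular, it applies when the field starts at $\eta=0$ in the ground state of
phonons of mass $m_0$, as in Ref.~\cite{NM}. Place two walls more than $2/H$ apart
at $\eta=0$, and let $h_k$ be the Fourier transform of their combined smooth
profile. Then
\begin{equation}
|\langle\hat B\rangle|^{-2}
=\exp\int\frac{dk}{4\pi}\sqrt{k^2+m_0^2}\,|h_k|^2<\infty .
\end{equation}
For that protocol, ${\rm Var}\,\hat Q_f$ therefore stays above a positive constant
at all times, whereas the harmonic theory sends it to zero.

\emph{Lower bound on the frozen fraction.} -- Our main result is that, for every
length $0<\ell<\pi/(2H)$,
\begin{equation}
Z\ge\frac{2\pi H\ell}{\beta^2}
\left[\exp\Big(\frac{2\pi E_\ell/H}{1-2H\ell/\pi}\Big)-1\right]^{-1}>0,
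\label{main}
\end{equation}
where
\begin{equation}
E_\ell=\frac{8m_*}{\beta^2}
+\frac{2m_*^2\ell}{\beta^2(e^{m_*\ell/\pi}-1)^2}.\label{E}
\end{equation}
To derive it, we need $\langle\hat B\rangle$ in the interacting vacuum. We first
bound this amplitude for antipodal walls, whose futures still overlap. Analyticity
then carries the bound beyond the horizon. We set $H=1$ during the derivation.

The static patch $|x|<r$ has coordinates $r=e^{-t}\cosh X$ and $x=e^{-t}\sinh X$.
The proper distance $\theta$ from its center obeys $\cos\theta=1/\cosh X$. At
$t=0$, $\hat L$ is the integral of the energy density with weight $\cos\theta$ over
the spatial circle. We put the wall of $\hat U$ inside $|\theta|\le\ell/2$ at $t=0$
and write $u=\beta h$. Since
$\langle\partial_\theta\hat\phi\rangle=\langle[\sin\beta\hat\phi]\rangle=0$, the
mean energy $E=\langle\hat U^\dagger\hat L\hat U\rangle$ is exactly
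\begin{equation}
E=\frac1{\beta^2}\int d\theta\cos\theta
\Big[\frac{u'^2}{2}+m_*^2(1-\cos u)\Big].
\end{equation}
The bracket equals $\frac12(u'-2m_*\sin\frac u2)^2+2m_*u'\sin\frac u2$, and the
second term integrates to $8m_*$. Choose $u'=m_*(2\sin\frac u2+\epsilon)$ inside
the wall. As $\sin\frac u2\ge u/\pi$ on $[0,\pi]$, the width of the wall is less
than $(\pi/m_*)\ln(1+2/\epsilon)$. Setting this equal to $\ell$ and using
$\cos\theta\le1$ gives $E<E_\ell$. The inequality survives a slight rounding of the
ends of the profile.

Let $\hat O(t)=e^{it\hat L}\hat Oe^{-it\hat L}$, and let $\hat U'$ be the mirror
antikink. Static time runs backwards in the opposite patch, so both walls of
$\hat B_t=\hat U'(-t)\hat U(t)$ move to the future as $t$ grows. By
Eq.~(\ref{KMS}),
\begin{equation}
F(t)\equiv\langle\hat B_t\rangle=\int d\sigma(\omega)\,e^{-\pi\omega+2i\omega t},
\end{equation}
where $\sigma$ is the probability distribution of $\hat L$ in the state
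$\hat U|\Omega\rangle$. Its mean is $E$, and Jensen's inequality gives
\begin{equation}
F(0)\ge e^{-\pi E_\ell}.\label{Jensen}
\end{equation}
Unitarity of $\hat U'$ and Eq.~(\ref{KMS}) also give
$\int e^{-2\pi\omega}d\sigma=1$. By H\"older's inequality, $F$ is therefore analytic
in the strip $|{\rm Im}\,t|<\pi/2$, with $|F|\le1$.

Let $X_0$ and $X_1$ be the values of $X$ at $\theta=\ell/2$ and $\theta=\ell$, and
define $b=\sup_{t\ge X_1}|F(t)|$. Since $F(-t)=F(t)^*$ for real $t$, we have
$|F|\le b$ on both real half-lines $|t|\ge X_1$. The two-constants theorem
\cite{Ransford}, which is the maximum principle for $\ln|F|$, then gives
$F(0)\le b^w$. Here $w$ is the harmonic measure of these half-lines in the slit
strip, seen from $t=0$. The map $\tanh^2(t/2)$ sends the strip onto the unit disk
and the half-lines onto the slit $[p,1)$, with $p=\tan^2(\ell/2)$. Seen from the
origin, this slit has harmonic measure $1-\frac4\pi\arctan\sqrt p$. With
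Eq.~(\ref{Jensen}) we obtain
\begin{equation}
b\ge e^{-\pi E_\ell/w},\qquad w=1-2\ell/\pi .\label{b}
\end{equation}

It remains to find one function $f$ that serves for all $t\ge X_1$. A light ray
leaving the circle $t=0$ covers an angle $\pi/2$ before it reaches $a=\infty$.
There the angle $\theta$ corresponds to $x=\tan(\theta/2)$. The futures of $\hat U$
and $\hat U'$ thus lie in $|x|\le e^{X_0}$ and $|x|\ge e^{-X_0}$, respectively.
Static time translation acts as $x\to e^{-t}x$. For $t\ge X_1$, the futures of the
two walls of $\hat B_t$ therefore lie in $|x|\le e^{-\delta}$ and
$|x|\ge e^{\delta}$, where $\delta=X_1-X_0\ge\ell/2$. The past of the mirror wall
does not meet the expanding chart.

Take $f=1$ in the first region, $f=0$ in the second, and
$f=\frac12-\frac{\ln|x|}{2\delta}$ in between. The integral
$\int\frac{dk}{2\pi}|k||f_k|^2$ is the smallest Dirichlet integral of any extension
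of $f$ to a half-plane. The radial extension bounds it by $\pi/(2\delta)$. Hence
Eq.~(\ref{frozen}) and $S\le1/(2|k|)$ give
\begin{equation}
\lim_{a\to\infty}{\rm Var}\,\hat Q_f
=\frac{\beta^2Z}{8\pi^2}\int\frac{dk}{2\pi}|k||f_k|^2
\le\frac{\beta^2Z}{8\pi\ell}.
\end{equation}
By Eq.~(\ref{unc}), applied to each $\hat B_t$ with $t\ge X_1$, the left-hand side
is at least $1/[4(b^{-2}-1)]$. Inserting Eq.~(\ref{b}) proves Eq.~(\ref{main}).

\emph{Slow and fast expansion.} -- For $H\ll m_*$, choose
$\ell=(\pi/m_*)\ln(1+m_*/H)$. Then $\beta^2E_\ell=8m_*+2H^2\ell$, and
Eq.~(\ref{main}) becomes
\begin{equation}
\ln Z\ge-\frac{16\pi m_*}{\beta^2H}
\Big[1+O\Big(\frac{H}{m_*}\ln\frac{m_*}{H}\Big)\Big],\label{slow}
\end{equation}
uniformly in $\beta^2<4\pi$. In the Supplement we derive the converse estimate
\begin{equation}
\limsup_{\beta\to0}\beta^2\ln Z
\le-\frac{16\pi m_0}{H}\Big(1-\sqrt{\frac{8H}{m_0}}\Big).\label{upper}
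\end{equation}
Let $M=8m_0/\beta^2$ be the classical kink mass. Together, the two bounds show that
\begin{equation}
\ln Z=-\frac{2\pi M}{H}\,[1+o(1)]\label{sharp}
\end{equation}
when first $\beta\to0$ and then $H/m_0\to0$. So the exponent in Eq.~(\ref{main})
cannot be improved in this limit. It agrees with the nucleation exponent of
Refs.~\cite{BGV,Garriga}, but is obtained here for a real-time observable and
without assuming a dilute gas of kinks.

For a fast expansion, Eq.~(\ref{main}) remains valid, but we do not expect it to be
close to the true value. Lowest-order perturbation theory in the tunnel coupling
gives
\begin{equation}
1-Z\approx\frac{\psi(2-\Delta)-\psi(\Delta)}{2\Delta(1-\Delta)\,e^{2\gamma\Delta}}
\Big(\frac{m_0}{H}\Big)^{4-2\Delta},\label{pert}
\end{equation}
with the digamma function $\psi$ and Euler's constant $\gamma$ (see the
Supplement). We have no bound on the remainder, and none of the results above
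depends on this estimate. It indicates that most of the vacuum spectrum survives
when $m_0\ll\beta H$, so an experiment should aim at $\beta\sim1$ and a fast ramp.

The free-fermion point $\Delta=1$, at the edge of our range, offers a check. A weak
uniform force on $\phi$ is an electric field for the kinks. Only the $s=0$ component
of the field drifts under such a force, so $Z$ is also the conductivity relative to
its massless value. The fermionic current of Ref.~\cite{Stahl} then gives
$Z=(2\pi M/H)/\sinh(2\pi M/H)$, where now $M=m_0e^{-\gamma}/2$ is the fermion mass.
This has the exponent of Eq.~(\ref{sharp}) at large $M$, and it reproduces the
$\Delta\to1$ limit of Eq.~(\ref{pert}) at small $M$.

\emph{Conclusions.} -- In the de Sitter vacuum of the quantum sine-Gordon model, the
decaying spectrum of the harmonic theory can only be a transient. At every
coupling $0<\beta^2<4\pi$, the true spectrum stays above a non-zero scale-invariant
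floor and converges to it. Both the floor and the input $m_*$ of its lower bound
refer to quantities measured by matter-wave interferometry. Since the floor holds at
all times, testing it does not require $a\to\infty$. We have not determined $Z$
exactly at general coupling, nor how quickly a laboratory state approaches the de
Sitter vacuum. The persistence of winding fluctuations, Eq.~(\ref{unc}), is
independent of both questions.

\emph{Supplemental material.} -- We derive the stated properties of $m_*$, the upper
bound (\ref{upper}) and the estimate (\ref{pert}). Throughout, $H=1$, and unmarked
integrals run over the unit sphere.

\emph{A variational bound.} -- Let $\phi_N$ and $\phi_S$ be the means of $\phi$ over
the two hemispheres, and let $\phi_c=\oint\frac{d\theta}{2\pi}\,\phi\cos\theta$ on
the equator. For every smooth, real, $2\pi$-periodic function $G$ with mean one,
\begin{equation}
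Z\le8\pi\,\langle G(\beta\phi_N)\,G(\beta\phi_S)\,\phi_c^2\rangle .\label{var}
\end{equation}
This is an analog of the variational principle behind the Lifson-Jackson formula for
diffusion in a periodic potential \cite{LJ}.

To prove it, recall that a real functional of the field on the southern hemisphere
defines a state. Its squared norm is the average of the functional times its
reflection in the equator. Let $\bar\phi(\alpha)$ be the mean of $\phi$ over a cap of
radius less than $\pi/2$, centered at a small angle $\alpha$ from the south pole on
the meridian $\theta=0$. Displacing the cap in this way acts on states as
$e^{\alpha\hat L}$.

Choose $g$ with $g'(\phi)=G(\beta\phi)$, so that $g(\phi)-\phi$ is periodic. Let
$\xi$, $\xi_0$ and $\chi$ be the states defined at $\alpha=0$ by
$\partial_\alpha g(\bar\phi)$, $\partial_\alpha\bar\phi$ and $g(\bar\phi)-\bar\phi$.
Then $\xi=\xi_0+\hat L\chi$. Let $\hat P$ project onto the discrete series that
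carries the $s=0$ term of Eq.~(\ref{KL}). It commutes with the de Sitter group, and
its range contains no rotation-invariant vector \cite{LPSS}. As $\chi$ is rotation
invariant, $\hat P\hat L\chi=\hat L\hat P\chi=0$. Therefore
$\|\xi\|^2\ge\|\hat P\xi_0\|^2$.

Since $\xi_0$ is linear in $\nabla\phi$, the right-hand side is $Z$ times the value
of $\|\xi_0\|^2$ in the free massless theory. Now let the cap grow to the hemisphere,
so that $\partial_\alpha\bar\phi\to\phi_c$. Up to a constant, the massless covariance
on the equator is $\sum_{n\ge1}\cos(n\theta)/(2\pi n)$. The free value is thus
$1/(8\pi)$, and Eq.~(\ref{var}) follows.

\emph{The functional integral.} -- Write $u=\beta\phi$. Let $\langle\cdot\rangle_0$
be the free massless average, with the constant mode of $u$ uniform over a period.
The interacting weight is $e^{\kappa V/\beta^2}$, where $V=\int{:}\cos u{:}$ is Wick
ordered with respect to the non-constant modes. Here $\kappa=c_0^\Delta m_0^{2-\Delta}$
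with a numerical constant $c_0$, and $m_*^2=\kappa\langle V\rangle/4\pi$.

We use the martingale method of Ref.~\cite{LRV}. The covariance of the non-constant
part of $\phi$ is $\int_0^\infty q_\tau d\tau$, where $q_\tau$ is the heat kernel
without its constant mode. Let $u_\tau$ consist of the constant mode and the scales
above $\tau$. Then $V_\tau=\int{:}\cos u_\tau{:}$ is a martingale as $\tau$
decreases. For $\tau\le1$, its Wick factor is at most $(c/\tau)^{\Delta/2}$, where $c$
denotes numerical constants. As $q_\tau$ has operator norm at most one, the quadratic
variation grows at a rate of at most $4\pi\beta^2(c/\tau)^\Delta$. For real $\lambda$
and $\varepsilon\le1$, it follows that
\begin{equation}
\ln\langle e^{\lambda(V-V_\varepsilon)/\beta^2}\rangle_0
\le\frac{c\,\lambda^2\varepsilon^{1-\Delta}}{\beta^2(1-\Delta)}.\label{mart}
\end{equation}
Since $V_\varepsilon$ is bounded,
$\mathcal Z(\kappa)=\langle e^{\kappa V/\beta^2}\rangle_0$ is finite for all
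$\kappa$. Its logarithm is strictly convex, and it is even because $u\to u+\pi$
reverses the sign of $V$. Hence $0<m_*<\infty$.

Now let $\beta\to0$, so that $\kappa\to m_0^2$. Restricting the constant mode to a
small neighborhood of zero and applying Jensen's inequality gives
$\liminf\beta^2\ln\mathcal Z\ge4\pi m_0^2$. Conversely, let $\mathcal A$ be a closed,
periodic condition on $\beta\phi_N$ and $\beta\phi_S$. We claim that
\begin{equation}
\limsup_{\beta\to0}\beta^2\ln
\langle1_{\mathcal A}\,\phi_c^2\,e^{\kappa V/\beta^2}\rangle_0
\le4\pi m_0^2-\inf_{\mathcal A}I,\label{LD}
\end{equation}
where $I[u]=\int[\frac12|\nabla u|^2+m_0^2(1-\cos u)]$. The same holds without the
factor $\phi_c^2$.

Apply H\"older's inequality with exponents $p,2p',2p'$, where $1/p+1/p'=1$, to the
factors $1_{\mathcal A}e^{\kappa V_\varepsilon/\beta^2}$,
$e^{\kappa(V-V_\varepsilon)/\beta^2}$ and $\phi_c^2$. The third contributes nothing
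to the limit. By Eq.~(\ref{mart}), the second contributes at most
$c\,p'm_0^4\varepsilon$. In the first, the Wick factor tends to one and
$\int\cos u_\varepsilon$ is a bounded continuous functional. Schilder's and
Varadhan's theorems \cite{DS} then bound its contribution by
\begin{equation}
\sup_{u_1+u_2\in\mathcal A}\Big[m_0^2\int\cos u_1-\frac{I_1+I_2}{p}\Big].
\label{sup}
\end{equation}
Here $I_1[u_1]$ and $I_2[u_2]$ are the Gaussian actions of the scales above and below
$\varepsilon$. With $u=u_1+u_2$, they satisfy $I_1+I_2\ge\frac12\int|\nabla u|^2$ and
$\int u_2^2\le2\varepsilon I_2$. Replacing $\int\cos u_1$ by $\int\cos u$ therefore
costs at most $\sqrt{8\pi\varepsilon I_2}\le\sqrt\varepsilon\,(I_2+2\pi)$. For small
$\varepsilon$, expression (\ref{sup}) is thus at most
\[
4\pi m_0^2+2\pi m_0^2\sqrt\varepsilon
-(1/p-m_0^2\sqrt\varepsilon)\inf_{\mathcal A}I .
\]
Letting $\varepsilon\to0$ and then $p\to1$ proves Eq.~(\ref{LD}).

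With no condition imposed, these bounds give
$\beta^2\ln\mathcal Z(\kappa)\to4\pi\kappa$ for every $\kappa>0$. By convexity the
derivatives converge locally uniformly. So $\langle V\rangle\to4\pi$ and
$m_*\to m_0$.

Next, take $G\ge0$ in Eq.~(\ref{var}) to be supported within a distance $\zeta$ of the
odd multiples of $\pi$. We obtain
\begin{equation}
\limsup_{\beta\to0}\beta^2\ln Z\le-\inf_{\mathcal A_\zeta}I,\label{ZI}
\end{equation}
where $\mathcal A_\zeta$ requires both hemisphere means of $u$ to lie within $\zeta$
of an odd multiple of $\pi$.

\emph{The least action.} -- Let $W(u)=\int_0^u2|\sin\frac v2|\,dv$. Completing the
square, as in the Bogomolny bound, gives $I\ge m_0\int|\nabla W(u)|$. A region of area
$A\le2\pi$ on the sphere has perimeter at least $\sqrt{A(4\pi-A)}\ge A$. By the coarea
formula,
\begin{equation}
I\ge m_0\min_{z\in\mathbb R}\int|W(u)-z| .
\end{equation}
At each point, let $2\pi n$ be the multiple of $2\pi$ nearest to $u$, and let
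$d=|u-2\pi n|\le\pi$. Then $|W(u)-8n|=4(1-\cos\frac d2)\le4d/\pi$. The minimum of
$\int|8n-z|$ is attained at $z=8j$ for some integer $j$. Moreover,
$8|n-j|\ge\frac4\pi(|u-2\pi j|-d)$. Hence
\begin{equation}
I\ge\frac{4m_0}{\pi}\int|u-2\pi j|-\frac{8m_0}{\pi}\int d .
\end{equation}
On $\mathcal A_\zeta$, each hemisphere contributes at least $2\pi(\pi-\zeta)$ to the
first integral. For the second, $1-\cos u\ge2d^2/\pi^2$ and the Cauchy-Schwarz
inequality give $\int d\le\pi\sqrt{2\pi I}/m_0$. So
\begin{equation}
I\ge16(\pi-\zeta)m_0-8\sqrt{2\pi I}.
\end{equation}
Either $I\ge16\pi m_0$, or the last term is at most $16\pi\sqrt{8m_0}$. Inserting
this in Eq.~(\ref{ZI}) and letting $\zeta\to0$ proves Eq.~(\ref{upper}).

\emph{Lowest-order estimate.} -- Let $G_s$ be the propagator of squared mass $s$ on
the sphere. By the field equation, $\int s^2G_s\,d\mu$ is the two-point function of
$m_0^2\beta^{-1}[\sin\beta\phi]$ at separated points. To lowest order, and at angular
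distance $\vartheta$, this equals
$(m_0^4/2\beta^2)(e^\gamma m_0\sin\frac\vartheta2)^{-2\Delta}$. Projecting onto the
Legendre polynomial of degree $l$ gives
\begin{equation}
\int\frac{s^2\,d\mu(s)}{l(l+1)+s}\approx
\frac{m_0^{4-2\Delta}}{2\Delta e^{2\gamma\Delta}}\,
\frac{\Gamma(1-\Delta)\,\Gamma(l+\Delta)}{\Gamma(\Delta)\,\Gamma(l+2-\Delta)} .
\end{equation}
After continuation in $l$, the derivative of the left-hand side at $l=0$ is
$-(1-Z)$. Differentiating the right-hand side yields Eq.~(\ref{pert}).

\end{document}
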